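\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}

\title{Oseen--Frank Minimizers with Tangential Anchoring:\\ Symmetry Breaking and Expulsion of Bend}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
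\maketitle

\begin{abstract}
The standard picture of a tangentially anchored nematic droplet is the bipolar configuration, which is axially symmetric and has no azimuthal component. We show that this picture fails for the Oseen--Frank energy when the bend constant $K_3$ is large. In every smooth uniformly convex droplet the minimal energy grows exactly like $\sqrt{K_3}$, whereas bipolar fields cost at least a multiple of $K_3$. The upper bound comes from a branched laminate of nearly straight integral curves, and the lower bound from a sharp inequality between the bend and the gradient. We also prove that the optimal bipolar field is linearly unstable to surface stripes once bend is large compared with splay, even when twist is as costly as bend. In the ball this produces equilibria that have no axis of equivariance and less energy than any bipolar field.

\medskip
\noindent\textbf{Keywords:} Oseen--Frank energy, tangential anchoring, symmetry breaking, scaling law, microstructure.

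\noindent\textbf{MSC2020:} 49J45, 49K20, 35B06, 35B35, 76A15.
\end{abstract}

\section{Introduction}

This article concerns a nematic droplet occupying a bounded domain $\Omega\subset\R^3$. Throughout, $\Omega$ is \emph{uniformly convex}: its boundary is smooth with positive principal curvatures. The main example is $B_1(0)$. For positive splay, twist and bend constants $K_1,K_2,K_3$ we minimize
\begin{equation}\label{eq:E}
E(u)=\frac12\int_\Omega K_1(\dv u)^2+K_2(u\cdot\curl u)^2+K_3|u\times\curl u|^2\,dx
\end{equation}
over the class
\[
\A=\{u\in W^{1,2}(\Omega;\Sp^2): u\cdot\nu=0\text{ on }\partial\Omega\},
\]
where $\nu$ is the outer normal. We write $\|\cdot\|$ for the $L^2(\Omega)$ norm and
\[
b=b(u)=(u\cdot\nabla)u=-u\times\curl u
\]
for the bend, which is the curvature vector of the integral curves of $u$. Tangential fields satisfy
\begin{equation}\label{eq:gaffney}
\|\dv u\|^2+\|\curl u\|^2=\|\nabla u\|^2+\int_{\partial\Omega}\mathrm{II}(u,u)\,d\mathcal H^2,
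\end{equation}
where $\mathrm{II}>0$ is the second fundamental form \cite[Theorem 3.1.1.1]{Gr}. Minimizers therefore exist by the direct method, as in \cite{HKL}. On the unit ball the last integral equals $4\pi$. There the saddle-splay term is a constant, and for equal constants \eqref{eq:E} reduces to the Dirichlet energy.

Bronsard, Colinet and Stantejsky \cite{BCS} studied this one-constant problem in the ball. They showed that minimizers have finitely many defects and conjectured that they are equivariant with no azimuthal component. They also asked whether analogous results hold for the general Oseen--Frank energy. See \cite{HL,TY} for related work on boundary defects.

The physics literature suggests an answer to the symmetry question. Using an approximate bipolar profile and axially symmetric perturbations, Williams \cite{Wi} found that the droplet twists when $K_1$ exceeds about $K_2+0.43K_3$, and twisted droplets have been observed \cite{Dr}. By this criterion, increasing $K_3$ stabilizes the bipolar field. The same holds for the linear stability of the radial hedgehog, which is lost exactly when $K_1>K_2+K_3/8$; see \cite{He} and the account in \cite{BL}.

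Our aim is to show that a large bend constant in fact destroys the bipolar configuration, and to find the true order of the minimal energy. The mechanism has a physical precedent. Near the transition to a smectic phase $K_3$ diverges, and bent nematic films develop stripes \cite{CT,AHJ,GBY}. Rigorous work on very unequal elastic constants includes the planar theory of \cite{GSV}, but we know of no earlier scaling law for \eqref{eq:E} as $K_3\to\infty$. There are three obstacles.
\begin{enumerate}
\item[(i)] The optimal bipolar field is not explicit, and we have no bound on its gradient that is uniform as $K_1/K_3\to0$. We isolate the high-frequency limit of the second variation and find one test function that makes it negative for \emph{all} bipolar fields of bounded bend.
\item[(ii)] Integral curves lying on $\partial\Omega$ cannot be straight. To make the bend small we fill most of $\Omega$ with nearly straight curves which are emitted and absorbed by thin sheets. The sheets refine towards the boundary, in the spirit of Kohn and M\"uller \cite{KM}.
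\item[(iii)] A matching lower bound must allow arbitrarily many defects. We combine two classical null Lagrangians, those used in \cite{BCL} and \cite{Lin}, with a test function that is cubic on every chord of $\Omega$ and does not detect defects.
\end{enumerate}

Our results say nothing about the conjecture of \cite{BCS} for equal constants. They also leave the following questions open.
\begin{itemize}
\item For large $K_3$, are minimizers in the ball equivariant with a nonzero azimuthal component, or do they lose equivariance as well?
\item At which ratio $K_3/K_1$ do stripes first appear? Our threshold is not explicit.
\item How does the minimal energy depend on $K_2$ when $K_1\ll K_2\ll K_3$?
\end{itemize}

\subsection{Equivariance and Bipolar Fields}

Let $(\rho,\theta,z)$ be cylindrical coordinates, with frame $\ee_\rho,\ee_\theta,\ee_3$. We fix a smooth function $s$ on $\R^3$ such that
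\begin{equation}\label{eq:s}
\Omega=\{s>0\},\qquad \nabla^2s\le-c_1I\quad\text{for some }c_1>0 .
\end{equation}

\begin{definition}
A field $u$ is \emph{equivariant} about an axis if $u(Ox)=Ou(x)$ for all rotations $O$ about that axis. If $\Omega$ is a body of revolution about the $\ee_3$-axis, the \emph{bipolar class} is
\[
\B=\{u\in\A: u=u_\rho(\rho,z)\ee_\rho+u_z(\rho,z)\ee_3\}.
\]
\end{definition}

This is the symmetry class conjectured in \cite{BCS}; we impose no condition on the defects. Every $u\in\B$ has $u\cdot\curl u=0$, so $|\curl u|=|b|$. The class is weakly closed and nonempty. Indeed, for rotation invariant $s$ the field $Y=(s+|\nabla s|^2)\ee_3-(\partial_zs)\nabla s$ is tangential and vanishes in $\overline\Omega$ only at the two poles. Near them $|Y|$ is comparable to the distance to the pole, so $Y/|Y|\in\B$.

\subsection{Main Results}

\begin{theorem}[Scaling law]\label{thm:scaling}
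Let $\Omega$ be uniformly convex and $\alpha\in(0,1)$. There are $c=c(\Omega)>0$ and $C=C(\Omega,\alpha)$ such that, whenever $0<K_1,K_2\le K_3$,
\[
c\Big(\sqrt{\min\{K_1,K_2\}K_3}+K_1\log\frac{2K_3}{K_1}\Big)
\le\min_{\A}E\le
C\Big(\sqrt{K_2K_3}+K_1\Big(\frac{K_3}{K_1}\Big)^{\alpha}\Big).
\]
In particular, if $K_1,K_2$ are fixed and $K_3\to\infty$, all minimizers satisfy
\begin{equation}\label{eq:rates}
E(u)\asymp K_3^{1/2},\qquad \|b(u)\|^2\asymp K_3^{-1/2},\qquad \|\nabla u\|^2\asymp K_3^{1/2}.
\end{equation}
\end{theorem}

Here $\asymp$ means that the ratio of the two sides is bounded above and below by positive constants. A \emph{variation} of $u\in\A$ is a field $v\in W^{1,2}\cap L^\infty(\Omega;\R^3)$ with $v\cdot u=0$ in $\Omega$ and $v\cdot\nu=0$ on $\partial\Omega$. It generates the path $u_\lambda=(u+\lambda v)/|u+\lambda v|$ in $\A$. We call $u$ \emph{critical} if $E$ has zero derivative at $\lambda=0$ along all such paths.

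\begin{theorem}[Stripe instability]\label{thm:stripes}
Let $\Omega$ be a uniformly convex body of revolution. There are $c,C_0>0$, depending only on $\Omega$, with the following properties.
\begin{enumerate}
\item For all elastic constants, $\min_{\B}E\ge cK_3$.
\item If $K_3\ge C_0K_1$ and $K_2\le2K_3$, then every minimizer $u$ of $E$ in $\B$ has a variation, of even azimuthal wave number $m\ge2$, for which
\[
\frac{d}{d\lambda}\Big|_{\lambda=0}E(u_\lambda)=0,\qquad
\frac{d^2}{d\lambda^2}\Big|_{\lambda=0}E(u_\lambda)<0 .
\]
In particular, no minimizer of $E$ in $\A$ is bipolar.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:ball}
Let $\Omega=B_1(0)$, $K_3\ge C_0K_1$ and $K_2\le2K_3$. Then $E$ has a critical point in $\A$ which is not equivariant about any axis and has energy less than $\min_{\B}E$.
\end{corollary}

\begin{remark}[Range of constants]
For the usual ordering $K_2\le K_1\le K_3$ of rod-like nematics, the two bounds in Theorem~\ref{thm:scaling} differ by at most a multiple of $(K_3/K_1)^\alpha$, with $\alpha$ arbitrarily small. They agree up to a constant when $\sqrt{K_2K_3}\ge K_1(K_3/K_1)^\alpha$. Theorem~\ref{thm:stripes} also covers $K_2\asymp K_3\gg K_1$, where the scaling law does not exclude bipolar minimizers. It shows that Williams' criterion does not guarantee stability.
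\end{remark}

\paragraph{Organization of the paper.}
Section~\ref{sec:stripes} proves Theorem~\ref{thm:stripes} and Corollary~\ref{cor:ball}. Fields with small bend are constructed in Section~\ref{sec:upper}. Section~\ref{sec:lower} contains the lower bounds and the proof of Theorem~\ref{thm:scaling}.

\section{Instability of Bipolar Fields}\label{sec:stripes}

In this section $\Omega$ is a body of revolution about the $\ee_3$-axis.

\subsection{The Limiting Quadratic Form}

For $u\in\B$ and a rotation invariant $F\in C^2(\overline\Omega)$ vanishing near the axis, set
\[
\mathcal Q_u(F)=\int_\Omega\frac{(u\cdot\nabla F)^2}{\rho^2}+b\cdot\nabla\Big(\frac{F^2}{\rho^2}\Big)\,dx .
\]
This form will bound the second variation at high azimuthal frequency.

\begin{lemma}\label{lem:Q}
For every $\Lambda>0$ there is a function $F$ as above such that $\mathcal Q_u(F)\le-1$ for all $u\in\B$ with $\|b(u)\|\le\Lambda$.
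\end{lemma}

\begin{proof}
Fix a compact arc of a meridian of $\partial\Omega$ that avoids the poles, with arc length $\sigma\in I$. For small $T$, use normal coordinates $(t,\sigma)\in U=(0,T)\times I$ in the meridian half-plane, where $t=T-\dist(x,\partial\Omega)$. The metric is $dt^2+J^2d\sigma^2$ with $J$ smooth and positive, and $\varkappa=\partial_tJ/J>0$. After integration in $\theta$, the volume element is $\mu\,dt\,d\sigma$ with $\mu=2\pi\rho J$. Put $\nu=\partial_t$ and $\tau=J^{-1}\partial_\sigma$.

Circle-valued $W^{1,2}$ maps on a rectangle have $W^{1,2}$ liftings, and integer-valued $W^{1/2,2}$ functions on an interval are constant \cite{BBM}. Since $\mathcal Q_{-u}=\mathcal Q_u$, we may therefore assume
\[
u=\sin\gamma\,\nu+\cos\gamma\,\tau,\qquad\gamma\in W^{1,2}(U),\qquad\gamma(T,\cdot)=0 .
\]
Then $b=\kappa(\cos\gamma\,\nu-\sin\gamma\,\tau)$, where
\begin{equation}\label{eq:kappa}
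\kappa=\sin\gamma\,\partial_t\gamma+J^{-1}\cos\gamma\,\partial_\sigma\gamma-\varkappa\cos\gamma .
\end{equation}
Fix a smooth function $a(\sigma)\ge0$, not identically zero, supported in the interior of $I$. Constants below may depend on $a$ and $\Lambda$, but not on $u$.

\medskip
\textit{Step 1: The boundary value is attained uniformly.} We use an entropy, in the sense of \cite{DKMO}, for the lifted angle. Let
\[
H_1(\gamma)=\int_0^{|\gamma|}\sin^2y\,dy,\qquad H_2(\gamma)=\tfrac12\sgn(\gamma)\sin^2\gamma .
\]
Both are $C^1$ and Lipschitz, and $H_2$ is bounded. By \eqref{eq:kappa},
\[
\partial_tH_1(\gamma)+J^{-1}\partial_\sigma H_2(\gamma)=\sgn(\gamma)\sin\gamma\,(\kappa+\varkappa\cos\gamma).
\]
Multiply by $a$, integrate over $(t,T)\times I$, and integrate by parts in $\sigma$. The Cauchy--Schwarz inequality gives $\int_IaH_1(\gamma(t,\sigma))\,d\sigma\le C\sqrt{T-t}$. Since $|\gamma|\le C(H_1^{1/3}+H_1)$, we obtain
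\begin{equation}\label{eq:trace}
\int_Ia\,|\gamma(t,\sigma)|\,d\sigma\le C(T-t)^{1/6}.
\end{equation}

\medskip
\textit{Step 2: Choice of $F$.} Let $h(t)=(t/T)^n$ with $n\ge3$, and let $F=\rho\,a(\sigma)h(t)$, extended by zero. With $C$ independent of $n$,
\begin{equation}\label{eq:twoterms}
\frac{(u\cdot\nabla F)^2}{\rho^2}\le\frac32a^2(h')^2\sin^2\gamma+Ch^2,\qquad
b\cdot\nabla\frac{F^2}{\rho^2}\le a^2(h^2)'\kappa\cos\gamma+C|b|h^2 .
\end{equation}
With $\Gamma(\gamma)=\int_0^\gamma\cos^2y\,dy$, equation \eqref{eq:kappa} gives
\[
\kappa\cos\gamma=\tfrac12\partial_t\sin^2\gamma+J^{-1}\partial_\sigma\Gamma(\gamma)-\varkappa\cos^2\gamma .
\]
Integrate the first two terms by parts against $a^2(h^2)'\mu$. There are no boundary terms. For large $n$,
\[
\tfrac12\partial_t\big(\mu(h^2)'\big)=(h')^2\Big(\big(2-\tfrac1n\big)\mu+\tfrac tn\partial_t\mu\Big)\ge\tfrac32\mu(h')^2 ,
\]
so the contribution of $\frac12\partial_t\sin^2\gamma$ absorbs the term $\frac32a^2(h')^2\sin^2\gamma$ in \eqref{eq:twoterms}. Hence
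\[
\mathcal Q_u(F)\le-\int_0^T(h^2)'\int_I\Big(a^2\mu\varkappa\cos^2\gamma+\Gamma(\gamma)\,\partial_\sigma\frac{a^2\mu}{J}\Big)d\sigma\,dt+\frac C{\sqrt n}.
\]
The probability measures $(h^2)'dt$ concentrate at $T$ as $n\to\infty$. Moreover $\sin^2\gamma\le|\gamma|$, $|\Gamma(\gamma)|\le|\gamma|$ and $|\partial_\sigma(a^2\mu/J)|\le Ca$. By \eqref{eq:trace}, the right-hand side converges, uniformly in $u$, to
\[
-\int_I(a^2\mu\varkappa)(T,\sigma)\,d\sigma<0 .
\]
Fix a large $n$ and multiply $F$ by a constant.
\end{proof}

\subsection{The Second Variation}

\begin{proof}[Proof of Theorem~\ref{thm:stripes}]
Take $F$ from Lemma~\ref{lem:Q} with $\Lambda=1$. If $u\in\B$ and $\|b\|\le1$, then $-1\ge\mathcal Q_u(F)\ge-C\|b\|$. Hence $I_0=\inf_{\B}\|b\|^2>0$, which is the first assertion.

For the second, put $\eps=K_1/K_3\le1$ and $k=K_2/K_3\le2$, and let $u$ minimize $E$ in $\B$.

\medskip
\textit{Step 1: The splay energy is negligible.} On $\B$ we have $2E/K_3=\eps\|\dv u\|^2+\|b\|^2$. Call its minimum $I_\eps$. Testing with fixed elements of $\B$ shows that $I_\eps\to I_0$ as $\eps\to0$. Thus
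\[
\|b\|^2\le I_1,\qquad\eps\|\dv u\|^2\le I_\eps-I_0\to0 .
\]
Set $X=1+\|\nabla u\|$. By \eqref{eq:gaffney}, $\sqrt\eps X\to0$, uniformly over all minimizers. Let $m$ be the least even integer with $m^2\ge X/\sqrt\eps$. Then
\begin{equation}\label{eq:small}
\eta:=\frac Xm+\frac1{\sqrt m}\to0,\qquad\eps m^2\to0,\qquad\eps X\to0 .
\end{equation}
We assume $\eta\le1$ from now on, and fix $F$ from Lemma~\ref{lem:Q} with $\Lambda=\sqrt{I_1}$.

\medskip
\textit{Step 2: The variation.} Let $W=\nabla F-(u\cdot\nabla F)u$ and $\chi_m=\min\{1,m\dist(x,\partial\Omega)\}$. Define
\[
v=-\frac F\rho\sin(m\theta)\,\ee_\theta+\frac{\cos(m\theta)}m\,\chi_mW .
\]
This is a variation of $u$, and $|v|\le C$. Without the factor $\chi_m$ it would be
\[
v^0=\nabla\varphi-(u\cdot\nabla\varphi)u,\qquad\varphi=F\cos(m\theta)/m .
\]
We have $|W|\le C$, $\|\nabla W\|\le CX$ and $|\{\chi_m<1\}|\le C/m$. Therefore $\|\nabla(\chi_mW)\|\le Cm\eta$ and $\|\nabla(v-v^0)\|\le C\eta$. Using $\curl\nabla\varphi=0$, we obtain
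\begin{equation}\label{eq:curlv}
\Big\|\curl v-\sin(m\theta)\frac{u\cdot\nabla F}\rho\,\ee_\theta\times u\Big\|\le C\eta,\qquad
\|u\cdot\curl v\|\le C\eta,\qquad\|\dv v\|\le Cm .
\end{equation}
The two summands of $v$ are orthogonal. So the gradient in the meridian variables satisfies
\begin{equation}\label{eq:modv}
\big\|\nabla_{\rho,z}|v|^2-\sin^2(m\theta)\nabla(F^2/\rho^2)\big\|\le C\eta .
\end{equation}

\medskip
\textit{Step 3: Expansion of the energy.} The path $u_\lambda=u+\lambda v-\frac{\lambda^2}2|v|^2u+O(\lambda^3)$ is smooth in $W^{1,2}\cap L^\infty$. The first derivative of $E$ vanishes upon integration in $\theta$. Write the integrand of $2E/K_3$ as
\[
\eps(\dv u)^2+|\curl u|^2+(k-1)(u\cdot\curl u)^2 .
\]
Since $u\cdot\curl u=0$ and $\curl u\cdot\curl(|v|^2u)=|v|^2|b|^2-b\cdot\nabla|v|^2$, we find
\begin{align*}
\frac1{K_3}\frac{d^2}{d\lambda^2}\Big|_{\lambda=0}E(u_\lambda)
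={}&\int_\Omega|\curl v|^2+b\cdot\nabla|v|^2\\
&+\int_\Omega(k-1)(v\cdot\curl u+u\cdot\curl v)^2-|v|^2|b|^2\\
&+\eps\int_\Omega(\dv v)^2-|v|^2(\dv u)^2-(\dv u)\,u\cdot\nabla|v|^2 .
\end{align*}
Both $u$ and $b$ are orthogonal to $\ee_\theta$. By \eqref{eq:curlv} and \eqref{eq:modv}, the first line is at most $\frac12\mathcal Q_u(F)+C\eta$ and the third is at most $C\eps(m^2+X)$. The second is at most $C\eta$, because $k-1\le1$ and $|v\cdot\curl u|\le|v||b|$. The sum is thus at most
\[
-\tfrac12+C(\eta+\eps m^2+\eps X),
\]
which is negative for small $\eps$ by \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ball}]
Let $\Pi_i$ be the reflection in $\{x_i=0\}$, and let $\mathcal M\subset\A$ consist of the fields with $u(\Pi_ix)=\Pi_iu(x)$ for $i=1,2$. This class is weakly closed, so $E$ has a minimizer $u_*$ in it. Averaging variations over the group generated by $\Pi_1,\Pi_2$ shows that $u_*$ is critical in $\A$. The fields $u_\lambda$ above lie in $\mathcal M$ because $m$ is even. Hence $E(u_*)<\min_{\B}E$.

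Suppose that $u_*$ is equivariant about some axis. If one of the $\Pi_i$ moves this axis, then $u_*$ is equivariant about two different axes, and so under all rotations. It is then radial, which is incompatible with tangency. Thus the axis is a coordinate axis, and it lies in one of the two mirror planes. Reflection in that plane forces the azimuthal component to vanish. A rotation of $u_*$ therefore belongs to $\B$, a contradiction.
\end{proof}

\section{Expelling Bend}\label{sec:upper}

We return to a general uniformly convex $\Omega$ and prove the following.

\begin{proposition}\label{prop:upper}
Let $\alpha\in(0,1)$. There is $C=C(\Omega,\alpha)$ such that for every $\eps\in(0,\frac14]$ some $u\in\A$ satisfies
\[
\|b(u)\|^2\le C\eps,\qquad\|\nabla u\|^2\le C\eps^{-1},\qquad\|\dv u\|^2\le C\eps^{-\alpha}.
\]
\end{proposition}

The field will be nearly horizontal outside a thin core. In each horizontal slice it follows the tangent lines of a copy of the boundary curve shrunk by a factor $\ell$. This factor has to increase from $0$ near the core to $1$ at the boundary, yet stay almost constant along integral curves. We achieve both by letting $\ell$ oscillate rapidly in $z$ and adding a small vertical component.

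\subsection{Straight Fields in the Slices}

After a similarity we may assume that the segment from $-\ee_3$ to $\ee_3$ is a longest chord of $\overline\Omega$. The tangent planes at its ends are then horizontal. Write $z=\cos\vartheta$ and $R=\sin\vartheta=\sqrt{1-z^2}$. Let $\Omega_z\subset\R^2$ be the slice at height $z$, and let $\nabla'$ be the horizontal gradient.

The function $s(y\sin\vartheta,\cos\vartheta)/\sin^2\vartheta$ extends smoothly to $\vartheta\in[0,\pi]$. It is uniformly concave in $y\in\R^2$ and positive at $y=0$. So the sets $\Omega_z/R$ form a smooth compact family of uniformly convex planar domains containing the origin.

Let $r(x)$ be the gauge of $\Omega_z$, so that $(x_1,x_2)\in r(x)\,\partial\Omega_z$. Then $r$ equals $\rho/R$ times a smooth positive function of $(\theta,\vartheta)$. Consequently
\begin{equation}\label{eq:r}
|\nabla'r|\le\frac CR,\qquad|\partial_zr|\le\frac{Cr}{R^2},\qquad
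|\nabla'\nabla'r|\le\frac C{rR^2},\qquad|\partial_z\nabla'r|\le\frac C{R^3}.
\end{equation}

\begin{lemma}\label{lem:N}
There is a horizontal unit vector $\N(x,q)$, depending smoothly on $(\theta,\vartheta,q)\in\Sp^1\times[0,\pi]\times[0,1]$ only, with the following properties.
\begin{enumerate}
\item $\N(x,0)\cdot\nabla r=0$ and $\N(x,1)=\ee_\rho$.
\item For each constant $\ell\ge0$, the field $n_\ell(x)=\N\big(x,\sqrt{1-\ell/r(x)}\big)$ has zero bend on $\{r>\ell\}$.
\end{enumerate}
In particular,
\begin{equation}\label{eq:N}
\rho|\nabla'\N|+R|\partial_z\N|+|\partial_q\N|\le C,\qquad|\N\cdot\nabla r|\le Cq/R .
\end{equation}
\end{lemma}

\begin{proof}
Let $H(\psi)$ be the support function of $\Omega_z/R$, and let $c(\psi)$ be the boundary point with normal $e_\psi=(\cos\psi,\sin\psi)$. Let $y=c(\psi_0)$ be the boundary point with polar angle $\theta$. The function $\tau(\psi)=y\cdot e_\psi/H(\psi)$ satisfies $\tau'=\det(c(\psi),y)/H^2$. On $[\theta-\frac\pi2,\psi_0]$ it increases from $0$ to $1$, and $\tau'>0$ except at $\psi_0$, where $\tau''=-(H+H'')/H<0$.

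Hence $q=\sqrt{1-\tau(\psi)}$ has a smooth inverse $\psi(q)$ on $[0,1]$, which depends smoothly on $(\theta,\vartheta)$. Set $\N=e_{\psi(q)}^\perp$, where $e_\psi^\perp=(-\sin\psi,\cos\psi)$. The first property is immediate. The second holds because $n_\ell=e_\psi^\perp$ along the whole ray $\{R\ell c(\psi)+te_\psi^\perp:t>0\}$.
\end{proof}

\subsection{The Oscillating Profile}

The oscillation will have a periodic profile $f$, and the vertical component a profile $g$. Exact transport of $\ell$ would require $gf'=1$, which is impossible at the extrema of $f$. Rounded cusps make the error small.

\begin{lemma}\label{lem:fg}
For $\eps\in(0,\frac14]$ there are smooth $2\pi$-periodic functions $f,g$ with $0\le f\le M$, $|g|\le2$, $0\le gf'\le1$ and
\[
\int_0^{2\pi}(1-gf')^2\le C\eps,\qquad\int_0^{2\pi}(f')^2+(gg')^2\le C,\qquad\int_0^{2\pi}(g')^2\le C\eps^{-\alpha/2}.
\]
The constants $M$ and $C$ depend only on $\alpha$.
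\end{lemma}

\begin{proof}
Let $p=\frac12-\frac\alpha4\in(\frac14,\frac12)$ and $h(\zeta)=(\sin^2\zeta+\eps^2)^{1/2}$. Define
\[
g=h^{p-1}\sin\zeta,\qquad f'=h^{-p-1}\sin\zeta,\qquad f(0)=0 .
\]
Then $1-gf'=\eps^2/h^2$, $|f'|\le h^{-p}$, $|g|\le h^p$ and $|g'|\le2h^{p-1}$. The claims follow from $2p<1$, $4p-2>-1$ and $\int_0^{2\pi}h^{2p-2}\le C\eps^{2p-1}$.
\end{proof}

\subsection{The Competitor}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We construct a bounded tangential field $V$ with $|V|\ge1$, locally Lipschitz on $\overline\Omega\setminus\{\pm\ee_3\}$, and set $u=V/|V|$. Then
\[
|b(u)|\le|(V\cdot\nabla)V|,\qquad|\nabla u|\le|\nabla V|,\qquad|\dv u|\le|\dv V|+|(V\cdot\nabla)V| ,
\]
so it is enough to prove the three bounds for $V$. They also give $u\in W^{1,2}$, since points are removable.

\medskip
\textit{Step 1: Definition outside the core.} Fix $c_0\in(0,1]$ such that $r\le R/2$ on the core $Z=\{\rho\le c_0R^2\}$. Let $\delta_j=\frac12(\frac34)^j$, and let $j_*\le C\log(1/\eps)$ be the first index with $\delta_{j_*}\le\eps$. Split $\{\frac12\le r\le1\}$ into the layers
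\[
L_j=\{1-\delta_j\le r\le1-\delta_{j+1}\}\quad(0\le j<j_*),\qquad L_{j_*}=\{1-\delta_{j_*}\le r\le1\}.
\]
For $j<j_*$ choose a smooth function $A_j(r)$, equal to $0$ near $1-\delta_j$ and to $M+1$ near $1-\delta_{j+1}$, with $\delta_j|A_j'|+\delta_j^2|A_j''|\le C$. Put $A_{j_*}=0$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Set
\[
\lambda_j^2=\frac\eps{\sqrt{\delta_j}}\le1,\qquad
\omega(z)=\int_0^zR^{-3/2},\qquad\zeta_j=\frac{\omega(z)}{\delta_j\lambda_j}.
\]
Note that $\omega$ is bounded. Define $\ell=0$ on $\{r\le\frac12\}$ and
\[
\ell=1-2\delta_j+\frac{\delta_j}2\,\chi\big(A_j(r)-f(\zeta_j)\big)\qquad\text{on }L_j .
\]
This function is continuous, since it equals $1-2\delta_j$ near $\{r=1-\delta_j\}$. Outside $Z$ let
\[
\beta=\min\Big\{1,\frac{(1-r)R}{\eps r}\Big\},\qquad
q=\beta\sqrt{1-\ell/r},\qquad n=\N(x,q),\qquad V=n+w\ee_3 ,
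\]
where $w=0$ on $\{r\le\frac12\}$ and
\[
w=\lambda_jR^{3/2}P\,g(\zeta_j),\qquad P=\delta_jA_j'(r)\,n\cdot\nabla r\qquad\text{on }L_j .
\]
The function $w$ vanishes near the interfaces between the layers. On $\partial\Omega$ we have $q=w=0$, so $V$ is tangential. On $\partial Z$ we have $q=1$, so $V=\ee_\rho$.

\medskip
\textit{Step 2: Pointwise bounds in a layer.} Fix $j\le j_*$ and drop the index. The profiles and their derivatives are evaluated at $\zeta_j$. Put $\bar\beta=\min\{1,R/\eps\}\ge R$.

On $L_j$ we have $\frac12\delta\le r-\ell\le2\delta$. Viewed as a function of $(r,z)$, the cutoff satisfies $\beta\le\bar\beta$, $|\partial_r\beta|\le C\bar\beta/\delta$ and $|\partial_z\beta|\le\bar\beta/R^2$. In the same variables it follows that
\[
q\le C\sqrt\delta,\qquad|\partial_rq|\le\frac{C\bar\beta}{\sqrt\delta},\qquad
|\partial_zq|\le\frac C{\sqrt\delta}\Big(\frac{\bar\beta}{R^2}+\frac{|f'|}{\lambda R^{3/2}}\Big).
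\]
From here on $\partial_z$ is again the Cartesian derivative. By \eqref{eq:r} and \eqref{eq:N},
\begin{equation}\label{eq:n}
\begin{gathered}
|n\cdot\nabla r|\le\frac{C\sqrt\delta}R,\qquad|(n\cdot\nabla)n|\le\frac CR,\qquad|\nabla'n|\le\frac C{R\sqrt\delta},\\
|\partial_zn|\le\frac C{\sqrt\delta}\Big(\frac{\bar\beta}{R^2}+\frac{|f'|}{\lambda R^{3/2}}\Big).
\end{gathered}
\end{equation}
The product rule now gives
\[
|P|\le\frac{C\sqrt\delta}R,\quad|n\cdot\nabla P|\le\frac C{R^2},\quad|\nabla'P|\le\frac C{R^2\sqrt\delta},\quad
|\partial_zP|\le\frac C{\sqrt\delta}\Big(\frac1{R^3}+\frac{|f'|}{\lambda R^{5/2}}\Big).
\]
Using $|gf'|\le1$, we deduce
\begin{equation}\label{eq:w}
|w|\le C\lambda\sqrt{\delta R}\,|g|,\qquad|n\cdot\nabla w|\le\frac{C\lambda}{\sqrt R},\qquad
|\nabla w|\le\frac{C(1+|g'|)}{R^{3/2}\sqrt\delta}.
\end{equation}
Thus, throughout $L_j$,
\begin{equation}\label{eq:crude}
|V\cdot\nabla w|\le\frac{C\lambda}R(1+|gg'|),\qquad|(V\cdot\nabla)n|\le\frac CR+\frac{C\lambda}{R^{3/2}} .
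\end{equation}

Where $\beta=1$ the second bound improves. There $n=n_\ell$ with $\ell=\ell(x)$, and Lemma~\ref{lem:N} yields
\[
(V\cdot\nabla)n=w\,\partial_zn_\ell+(V\cdot\nabla\ell)\,\partial_\ell n_\ell,\qquad
R^2|\partial_zn_\ell|+|\partial_\ell n_\ell|\le C/\sqrt\delta ,
\]
with $\partial_zn_\ell$ taken at fixed $\ell$. The choice of $w$ gives
\[
V\cdot\nabla\ell=\tfrac12\chi'\,\big[P(1-gf')+\delta A'w\,\partial_zr\big].
\]
Hence
\begin{equation}\label{eq:fine}
|(V\cdot\nabla)n|\le\frac CR|1-gf'|+\frac{C\lambda}{R^{3/2}}\qquad\text{a.e. on }L_j\cap\{\beta=1\}.
\end{equation}

\medskip
\textit{Step 3: Summation over the layers.} A horizontal slice of $L_j$ has area at most $C\delta_jR^2$. Also $R^{-1}\le\omega'$, $\omega$ is bounded, and $\delta_j\lambda_j\le1$. So every $2\pi$-periodic $G\ge0$ satisfies
\begin{equation}\label{eq:avg}
\int_{L_j}R^{-3}G(\zeta_j)\,dx\le C\delta_j\int_0^{2\pi}G .
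\end{equation}
A slice of $\{r\ge\frac12,\ \beta<1\}$ has area at most $C\eps R$, so the integral of $R^{-2}$ over this set is at most $C\eps$. Combining \eqref{eq:crude}, \eqref{eq:fine}, \eqref{eq:avg} and Lemma~\ref{lem:fg}, we get
\[
\int_{\{r\ge1/2\}}|(V\cdot\nabla)V|^2\le C\eps+C\sum_j\delta_j(\eps+\lambda_j^2)\le C\eps .
\]
In the same way, \eqref{eq:n} and \eqref{eq:w} give
\begin{align*}
\int_{\{r\ge1/2\}}|\nabla'n|^2+|\nabla w|^2&\le C(j_*+1)\eps^{-\alpha/2}\le C\eps^{-\alpha},\\
\int_{\{r\ge1/2\}}|\partial_zn|^2&\le C\sum_j\Big(\int_{-1}^1\frac{\bar\beta^2}{R^2}\,dz+\lambda_j^{-2}\Big)
\le C\log^2\frac1\eps+\frac C\eps\le\frac C\eps .
\end{align*}
The divergence of $V$ does not involve $\partial_zn$, so all three bounds hold in this region.

\medskip
\textit{Step 4: The region $\{r\le\frac12\}\setminus Z$.} Here $V=\N(x,\beta)$ and $|\nabla'V|\le C/\rho$. Since $c_0R^2\le\rho\le CR$, the integral of $|\nabla'V|^2$ is bounded. Where $\beta=1$ we have $V=\ee_\rho$, which has no bend and does not depend on $z$.

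Where $\beta<1$ we have $R/(2\eps)<r\le\frac12$. The integral of $\rho^{-2}$ over this set is therefore at most
\[
C\int_{\{R<\eps\}}\log\frac\eps R\,dz\le C\eps^2 .
\]
On the same set, $|(V\cdot\nabla)V|\le C/\rho$ and $|\partial_zV|\le C/R+C\beta/R^2\le C/(\eps\rho)$. The region thus contributes at most $C\eps^2$ to the bend and at most $C$ to the Dirichlet integral.

\medskip
\textit{Step 5: The core.} Let $a(z)=c_0\eps R^2/2$ and $t=\rho/a(z)$, so that $Z=\{t\le2/\eps\}$. Define
\[
V=\begin{cases}
\ee_3,&t\le1-\eps,\\
\cos\psi(t)\,\ee_3+\sin\psi(t)\,\ee_\theta,&1-\eps\le t\le1,\\
\sin\gamma(t)\,\ee_\rho+\cos\gamma(t)\,\ee_\theta,&1\le t\le2/\eps .
\end{cases}
\]
Here $\psi$ is affine, running from $0$ to $\pi/2$. The continuous function $\gamma$ equals $\arccos(1/t)$ on $[1+\eps,1/\eps]$ and is affine on the two remaining intervals, with $\gamma(1)=0$ and $\gamma(2/\eps)=\pi/2$. Thus $V=\ee_\rho$ on $\partial Z$.

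The area element in a slice is $a^2t\,dt\,d\theta$. Since $|a'|\le\eps$, we have $|\partial_zV|\le\eps t|\partial_\rho V|$. For $1-\eps\le t\le1$ it follows that
\[
|(V\cdot\nabla)V|+|\dv V|\le C/a,\qquad|\nabla V|\le C/(\eps a).
\]
This wall contributes at most $C\eps$ to the bend and the splay, and at most $C/\eps$ to the Dirichlet integral.

For $t\ge1$ the bend has modulus $a^{-1}|\gamma'\sin\gamma-t^{-1}\cos\gamma|$. On the three consecutive intervals this is at most $C/a$, zero, and at most $C\eps^2/a$. Its square integral is therefore at most $C\eps$. The Dirichlet integral of this part is at most
\[
C\int_1^{2/\eps}\big((\gamma')^2+t^{-2}\big)t\,dt\le C\log\frac1\eps .
\]
Adding the contributions of Steps 3, 4 and 5 completes the proof.
\end{proof}

\begin{remark}
In the ball these fields are equivariant. The gap between $\sqrt{K_3}$ and $K_3$ is thus caused by the condition $u\cdot\ee_\theta=0$.
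\end{remark}

\section{Lower Bounds on the Energy}\label{sec:lower}

The next inequality shows that the product of the first two bounds in Proposition~\ref{prop:upper} cannot be improved.

\begin{proposition}\label{prop:product}
There is $c=c(\Omega)>0$ such that every $u\in\A$ satisfies
\[
\int_\Omega|b(u)|\,(1+|\nabla u|)\,dx\ge c .
\]
\end{proposition}

We first construct the test function. For functions of $(x,e)\in\overline\Omega\times\Sp^2$, write $\mathsf X=e\cdot\nabla_x$.

\begin{lemma}\label{lem:xi}
There is $\xi\in C^\infty(\overline\Omega\times\Sp^2)$ which is odd in $e$, vanishes for $x\in\partial\Omega$, and satisfies $\mathsf X^3\xi=12$.
\end{lemma}

\begin{proof}
Let $t_-\le0\le t_+$ be the zeros of the uniformly concave function $t\mapsto s(x+te)$. They are continuous in $(x,e)$, and smooth where they are distinct. Near a double zero, the Malgrange preparation theorem \cite[Theorem 7.5.5]{Ho} writes $s(x+te)$ as a nonvanishing smooth function times $t^2+a_1t+a_0$, with $a_0,a_1$ smooth in $(x,e)$. Thus $t_+t_-$ and $t_++t_-$ are smooth everywhere. Put
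\[
\xi=-t_+t_-(t_++t_-).
\]
This function is odd in $e$ and vanishes on the boundary. Replacing $x$ by $x+te$ replaces $t_\pm$ by $t_\pm-t$. So $\xi(x+te,e)$ is a cubic polynomial in $t$ with leading term $2t^3$.
\end{proof}

For the unit ball this gives $\xi=2(|x|^2-1)\,x\cdot e$.

\begin{proof}[Proof of Proposition~\ref{prop:product}]
Let $\mathcal R$ denote the integral in the statement. Write $G=(\partial_ju_i)_{ij}$, $S=\dv u$ and $\sigma=\frac12(S^2-\operatorname{tr}G^2)$, so that $b=Gu$. Following \cite{BCL}, let
\[
D=(u\cdot\partial_2u\times\partial_3u,\ u\cdot\partial_3u\times\partial_1u,\ u\cdot\partial_1u\times\partial_2u)=(\operatorname{adj}G)u .
\]
The Cayley--Hamilton identity $\operatorname{adj}G=G^2-SG+\sigma I$ gives
\begin{equation}\label{eq:D}
D=\sigma u+Gb-Sb .
\end{equation}
Below, $\xi$ and its derivatives are evaluated at $(x,u(x))$. For any smooth $\Psi(x,e)$, the chain rule gives
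\begin{equation}\label{eq:chain}
u\cdot\nabla[\Psi(x,u)]=(\mathsf X\Psi)(x,u)+O(|b|).
\end{equation}

\medskip
\textit{Step 1.} Let $Y$ be a smooth function on $\Sp^2$ with mean zero. Its product with the area form is exact, and so equals $\sum_id\beta_i\wedge de_i$ for some smooth functions $\beta_i$. Hence
\[
Y(u)D=\sum_i\nabla(\beta_i(u))\times\nabla u_i
\]
is a divergence-free $L^1$ field, whatever the defects of $u$ may be.

Expand $\xi=\sum_k\xi_k(x)Y_k(e)$ in spherical harmonics. The series converges in $C^1$, each $\xi_k$ vanishes on $\partial\Omega$, and the constant harmonic is absent because $\xi$ is odd. Therefore $\int_\Omega D\cdot\nabla_x\xi=0$. By \eqref{eq:D},
\begin{equation}\label{eq:first}
\int_\Omega\sigma\,\mathsf X\xi=O(\mathcal R).
\end{equation}

\medskip
\textit{Step 2.} On $\partial\Omega$ the vector $\nabla_x\xi$ is normal and $u$ is tangential. So $\phi=(\mathsf X\xi)(x,u)$ belongs to $W^{1,2}_0\cap L^\infty$. The identity $2\sigma=\dv(Su-b)$ holds in distributions, and by bounded approximation it may be tested with $\phi$. Using \eqref{eq:chain}, we obtain
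\begin{equation}\label{eq:second}
2\int_\Omega\sigma\,\mathsf X\xi=-\int_\Omega(Su-b)\cdot\nabla\phi=-\int_\Omega S\,\mathsf X^2\xi+O(\mathcal R).
\end{equation}

\medskip
\textit{Step 3.} Since $u\cdot\nu=0$, the divergence theorem and \eqref{eq:chain} give
\[
-\int_\Omega S\,\mathsf X^2\xi=\int_\Omega\mathsf X^3\xi+O(\mathcal R)=12|\Omega|+O(\mathcal R).
\]
Together with \eqref{eq:first} and \eqref{eq:second}, this yields $12|\Omega|\le C\mathcal R$.
\end{proof}

A separate estimate accounts for the splay when twist is very cheap.

\begin{lemma}\label{lem:log}
There is $c=c(\Omega)>0$ such that for all $u\in\A$ and $\delta\in(0,1]$,
\[
\|\dv u\|^2+\delta^{-1}\|b(u)\|^2\ge c\log(2/\delta).
\]
\end{lemma}

\begin{proof}
Let $\phi=-(u\cdot\nabla s)/(s+\delta)$. By \eqref{eq:s},
\[
u\cdot\nabla\phi\ge\phi^2+\frac{c_1-C|b|}{s+\delta}\ge\phi^2+\frac{c_1}{2(s+\delta)}-\frac C\delta|b|^2 .
\]
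Since $\int_\Omega\dv(\phi u)=0$ and $\phi^2+\phi\dv u\ge-\frac14(\dv u)^2$, we get
\[
\frac{c_1}2\int_\Omega\frac{dx}{s+\delta}\le\frac14\|\dv u\|^2+\frac C\delta\|b\|^2 .
\]
The left-hand side is at least $c\log(2/\delta)$, because $s\le C\dist(\cdot,\partial\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scaling}]
Proposition~\ref{prop:upper} gives
\[
\min_{\A}E\le C\big(K_1\eps^{-\alpha}+K_2\eps^{-1}+K_3\eps\big).
\]
The upper bound follows on taking $\eps=\frac14\max\{\sqrt{K_2/K_3},\,K_1/K_3\}$.

Now let $u\in\A$ and $K=\min\{K_1,K_2\}\le K_3$. By \eqref{eq:gaffney} and uniform convexity,
\begin{equation}\label{eq:two}
E(u)\ge cK(1+\|\nabla u\|^2),\qquad E(u)\ge\tfrac12K_3\|b\|^2 .
\end{equation}
Proposition~\ref{prop:product} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:prod}
\|b\|^2(1+\|\nabla u\|^2)\ge c .
\end{equation}
Multiplying the two inequalities in \eqref{eq:two}, we find $E(u)^2\ge cKK_3$. Lemma~\ref{lem:log} with $\delta=K_1/K_3$ gives $E(u)\ge cK_1\log(2K_3/K_1)$. This proves the lower bound.

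Finally, fix $K_1,K_2$ and take $\alpha=\frac12$. Then minimizers have $E(u)\asymp\sqrt{K_3}$. The remaining upper bounds in \eqref{eq:rates} follow from \eqref{eq:two}, and the lower bounds then follow from \eqref{eq:prod}.
\end{proof}

\end{document}
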